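\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Spec}{\operatorname{Spec}}
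\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\id}{\mathsf{id}}

\title{Refined blowups of bounded length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kaledin and Kuznetsov embed the category of perfect complexes on a
scheme $X$ into a gluing of the derived category of a blowup of $X$
with $n$ copies of the derived category of its center. The number $n$
grows with the singularities. We show that for a smooth projective
center, two copies and $24N-4$ exceptional objects always suffice,
where $N$ is the dimension of an ambient projective space. In
characteristic $0$, the construction gives a complete categorical
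resolution in one step. The number two cannot be lowered, and the
number of exceptional objects is optimal up to a constant factor.
\end{abstract}

\section*{Introduction.}

The category $\D^{pf}(X)$ of perfect complexes on a singular
projective variety $X$ is proper but not smooth. A categorical
resolution repairs this by embedding it fully faithfully into a
category that is saturated, that is, both smooth and proper.
Kuznetsov and Lunts \cite{KL} proved that in characteristic $0$ such a
category exists, and that it can be glued from the derived categories
of smooth varieties. One of these is an ordinary resolution of
$X$. The others are the centers of successive blowups, each taken
many times.

Kaledin and Kuznetsov \cite{KK} isolated the basic step of this
procedure. If $Y$ is the blowup of $X$ in a closed subscheme $Z$,
then for $n \gg 0$ they embed $\D^{pf}(X)$ into the {\em refined
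blowup}, a category glued from $\D^b(Y)$ and $n$ copies of
$\D^b(Z)$. They leave open the question of how to obtain a complete
resolution in this way. The number $n$ is unbounded already for plane
curves.

Later work has simplified the list of ingredients, but has not
bounded its length. De Deyn \cite{DD} constructs a categorical
resolution from at most $\dim X+1$ smooth varieties, each repeated as
many times as there are steps in a certain filtration. Efimov
\cite{E} shows that a resolution of the type considered in \cite{KL}
can be chosen so that $\D^b(X)$ is its quotient. By a theorem of
Orlov \cite{O}, the whole gluing embeds into the derived category of
a single smooth projective variety, but that variety is larger still.

\medskip

In this paper we show that the repetitions are almost entirely
unnecessary. However bad the singularities are, two copies of the
center suffice, together with a number of exceptional objects that is
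linear in the dimension of the ambient projective space. Conversely,
one copy does not suffice in general, and neither does a sublinear
number of exceptional objects. In characteristic $0$ the center may be
singular, if we use a suitable smooth cover in its place, so that we
get a complete categorical resolution with no iteration.

\medskip

The proof has three parts. First, we bound the number of cones needed
to build the diagonal of a thickening of $Z$ from external products,
up to direct summands. This is the diagonal dimension of Ballard and
Favero \cite{BF}. For smooth varieties such a bound goes back to
Rouquier \cite{R}, and for mild singularities see \cite{LP}. We use
alterations, the usual towers of ghost maps \cite{Ch}, and a splitting
of a derived self-intersection in the spirit of \cite{AC}. Second, we
get rid of the direct summands. As in Wall's finiteness theory
\cite{W}, there is an obstruction in $K_0$, and it is absorbed by one
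copy of the center. Third, we turn the resulting split embedding into
a fully faithful one by doubling the category. This resembles
Mather's mapping torus trick \cite{M}. The final gluing with $\D^b(Y)$
follows \cite{KL}.

Unlike the refined blowup, our category is linear only over the base
field, and not over $\calo_X$. We show that no uniform bound is
possible otherwise. We also need the center to be projective over a
perfect field, whereas \cite{KK} works with Noetherian schemes.
The results are stated in Section~\ref{1} and proved in
Section~\ref{2}.

\section{Statements.}\label{1}

Let $k$ be a perfect field. All schemes are separated and of finite
type over $k$, and all operations on sheaves are derived. We write
$\D^b(X)$ for the bounded derived category of coherent sheaves. A {\em
category} is a small $k$-linear pretriangulated Karoubi-complete DG
category. Functors, functor categories $\Fun(-,-)$ and tensor products
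are understood in the derived Morita sense of \cite{T}.

The {\em gluing} $\C_1 \times_\Psi \C_2$ along a functor $\Psi:\C_2 \to
\C_1$ is the category of triples $(c_1,c_2,c_1 \to \Psi c_2)$, $c_i \in
\C_i$. The complex of maps between two triples is the fiber of the
natural map
\begin{equation}\label{hom}
\RHom(c_1,c_1') \oplus \RHom(c_2,c_2') \to \RHom(c_1,\Psi c_2').
\end{equation}
The gluing has a semiorthogonal decomposition $\langle \C_1,\C_2
\rangle$, and it is saturated if $\C_1$ and $\C_2$ are
\cite{KL,O}. We say that a category is {\em glued from} certain
categories if they are, in some order, the components of a
semiorthogonal decomposition. When everything is saturated, the order
can be changed at will by mutations.

Fix a scheme $X$ and a non-empty closed subscheme $Z \subset X$ with
ideal sheaf $\I$. Let $f:Y \to X$ be the blowup of $Z$, and let $Z_n
\subset X$ be the subscheme defined by $\I^n$. The main result of
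\cite{KK} says that if $X$ has enough locally free sheaves, then for
$n \gg 0$ there is a fully faithful functor
\begin{equation}\label{kk}
\D^{pf}(X) \to \Bl_n(X,Z) = \langle \D^b(Y),
\underbrace{\D^b(Z),\dots,\D^b(Z)}_{n} \rangle.
\end{equation}
We measure the size of $X$ along $Z$ by an integer $N \geq 1$ such that
\begin{equation}\label{N}
\text{every $Z_n$ admits a closed embedding into $\PP^N$.}
\end{equation}

\begin{exa}
Condition \eqref{N} holds if $X$ is locally closed in $\PP^N$ and $Z$
is projective. It also holds if $k$ is algebraically closed, $Z$ is
finite, and $X$ has embedding dimension at most $N$ at every point of
$Z$.
\end{exa}

\begin{defn}
A {\em smooth envelope} of $Z$ is a map $W \to Z$ from a smooth
projective scheme, possibly disconnected, such that every point of $Z$
is the image of a point of $W$ with the same residue field.
\end{defn}

If $Z$ is projective and $Z_{red}$ is smooth, then $Z_{red}$ is a smooth
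envelope. In characteristic $0$, every projective $Z$ has a smooth
envelope of dimension $\dim Z$, by Hironaka's theorem and Noetherian
induction.

\begin{theorem}\label{main}
Assume \eqref{N}. Assume also that either $W=Z_{red}$ is smooth, or $k$
has characteristic $0$ and $W$ is any smooth envelope of $Z$. Then
there exist a saturated category
\begin{equation}\label{short}
\T = \langle \D^b(W),\D^b(W),E_1,\dots,E_{24N-4} \rangle
\end{equation}
with exceptional objects $E_i$, a functor $\Theta:\T \to \D^b(Y)$, and
a fully faithful functor
$$
\rho:\D^{pf}(X) \to \D^b(Y) \times_\Theta \T = \langle \D^b(Y),\T \rangle
$$
whose composition with the projection to $\D^b(Y)$ is $f^*$. Instead
of \eqref{short}, one can require $\T$ to be glued from $24N-2$ copies
of $\D^b(W)$.
\end{theorem}

For smooth $Z$, the last sentence gives an embedding of exactly the
shape \eqref{kk}, with $n=24N-2$ in place of $n \gg 0$. If $Y$ is
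smooth and projective, then the target of $\rho$ is saturated. Any
projective resolution of a projective variety is the blowup of a single
ideal sheaf \cite[II.7.17]{H}, so we get the following.

\begin{corr}
Let $X \subset \PP^N$ be a singular integral projective variety in
characteristic $0$, and let $Y \to X$ be any projective resolution of
singularities. Then $\D^{pf}(X)$ embeds fully faithfully into a
saturated category
$$
\langle \D^b(Y),\D^b(W),\D^b(W),E_1,\dots,E_{24N-4} \rangle,
$$
where $W$ is smooth and projective, $\dim W < \dim X$, and the $E_i$
are exceptional.
\end{corr}

An arbitrary closed subscheme $X \subset \PP^N$ in characteristic $0$
is resolved by taking $Z = X_{red}$, so that $Y$ is empty.

Both numbers in \eqref{short} are essentially forced.

\begin{prop}\label{sharp}
Let $k=\mathbb{C}$.
\begin{enumerate}
\item[(i)] Let $Z$ be an elliptic curve without complex multiplication,
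and let $X = Z \times \Spec k[t]/(t^2)$, so that $Y$ is empty. Then
$\D^{pf}(X)$ has no fully faithful functor to a saturated category
glued from one copy of $\D^b(Z)$ and any number of exceptional
objects.
\item[(ii)] For every $N \geq 2$ there is an integral projective curve
$X$ with one singular point $Z$, of embedding dimension $N$, and with
$Y = \PP^1$, that has the following property. If $\D^{pf}(X)$ embeds
fully faithfully into a saturated category glued from $\D^b(Y)$ and
$n$ copies of $\D^b(Z)=\D^b(k)$, then $n \geq N-3$.
\end{enumerate}
\end{prop}

\begin{remark}
Let $X$ be the plane curve $\Spec k[t^a,t^{a+1}]$, and let $Z$ be the
origin, so that $Y = \Spec k[t]$. Consider any $\calo_X$-linear
embedding $\rho$ of the shape \eqref{kk} that lifts $f^*$. The fiber of
the map $\calo_X \cong \RHom(\rho\calo_X,\rho\calo_X) \to f_*\calo_Y$ is
an iterated extension of $n$ complexes whose cohomology is killed by
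$\I$. Thus $\I^n$ lies in the conductor $t^{a(a-1)}k[t]$, and $n \geq
a-1$. Theorem~\ref{main} gives $n=46$ for every $a$, so it cannot hold
$\calo_X$-linearly.
\end{remark}

\section{Proofs.}\label{2}

We will need categories linear over a smooth projective variety $T$,
that is, modules over $\D^b(T)$. When $T$ is not mentioned, it is
$\Spec k$. We use the following standard facts, see \cite{T,TV,P}.

If $\C$ is saturated over $T$, then $\Fun_T(\C,\M) \cong \C^o \otimes_T
\M$ for any $\M$. The Ind-completion of this category is the category
of continuous $T$-linear functors $\Ind\C \to \Ind\M$. Functors between
saturated categories have both adjoints. A {\em quotient functor} is
one that identifies its target with the Karoubi completion of a DG
quotient of its source. Its essential image is a triangulated
subcategory that contains $K \oplus K[1]$ for every object $K$ of the
target. Tensoring with a category preserves quotient functors, gluings
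and semiorthogonal decompositions.

Since $k$ is perfect, the external product gives an equivalence
$\D^b(S) \otimes \D^b(S') \cong \D^b(S \times S')$ for any schemes $S$,
$S'$ \cite[Section 6]{L}. If $S$ is projective, then $P \mapsto
R\Gamma(S,P \otimes -)$ is an equivalence
\begin{equation}\label{dual}
\D^b(S) \cong \Fun(\D^{pf}(S),\D^b(k)),
\end{equation}
see \cite[Theorem A.1]{BV}. Thus an object of $\D^b(S) \otimes \M$ is
the {\em kernel} of a functor $\D^{pf}(S) \to \M$. For $\M=\D^b(S')$,
the passage from kernels to functors is fully faithful
\cite[Theorem 8.9]{T}.

\subsection{Factorizations.}

Let $\E$ and $\M$ be $T$-linear categories.

\begin{defn}
An object $K \in \E \otimes_T \M$ {\em factors through} a category $\C$
saturated over $T$ if $K \cong (\Id \otimes G)(P)$ for some $P \in \E
\otimes_T \C$ and some $T$-linear functor $G:\C \to \M$. It is {\em
decomposable} if it factors through $\D^b(T)$, that is, $K \cong P
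\otimes M$ with $P \in \E$, $M \in \M$. It has {\em level} $\leq m$ if
it is a retract of an iterated extension of $m$ decomposable objects.
\end{defn}

A finite sum of shifts of decomposable objects has level $\leq 1$. By
adding complements, we see that an extension of retracts of two objects
is a retract of an extension of these objects. In particular, level is
subadditive in exact triangles.

\begin{lemma}\label{cone}
If $K_1$ and $K_2$ factor through $\C_1$ and $\C_2$, then the cone of
any map $K_1 \to K_2$ factors through a gluing $\C_1 \times_\Psi \C_2$.
Hence an object of level $\leq m$ is a retract of an object that
factors through a category glued from $m$ copies of $\D^b(T)$.
\end{lemma}

\begin{proof}
Write $K_i = (\Id \otimes G_i)(P_i)$. On Ind-completions, $G_1$ has a
continuous $T$-linear right adjoint $G_1^!$, and $G_1^!G_2$ is a
filtered colimit of functors $\Psi:\C_2 \to \C_1$. The given map is
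adjoint to a map $P_1 \to (\Id \otimes G_1^!G_2)(P_2)$. Since $P_1$ is
compact, this comes from a map $\mu:P_1 \to (\Id \otimes \Psi)(P_2)$ for
one of the functors $\Psi$. The triple $P=(P_1,P_2,\mu)$ is an object
of $\E \otimes_T (\C_1 \times_\Psi \C_2)$. The map $\Psi \to G_1^!G_2$
gives a map $G_1\Psi \to G_2$, and we define $G:\C_1 \times_\Psi \C_2
\to \M$ by
$$
G(c_1,c_2,c_1 \to \Psi c_2) = \Cone(G_1c_1 \to G_1\Psi c_2 \to G_2c_2).
$$
Then $(\Id \otimes G)(P)$ is the cone of the given map.
\end{proof}

\subsection{The level of the diagonal.}

The identity functor of a category $\C$ saturated over $k$ is an object
of $\C^o \otimes \C$, so it has a level. For a category glued from $r$
copies of $\D^b(T)$, the obvious bound on this level is of order $r\dim
T$. After an alteration, the product can be replaced by a sum.

\begin{lemma}\label{add}
Let $T$ be a smooth connected projective variety of dimension $N$, and
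let $\C$ be saturated over $T$ and glued $T$-linearly from $r$ copies
of $\D^b(T)$. Then there is an alteration $T' \to T$, with $T'$ smooth
and projective, such that the identity functor of $\C \otimes_T
\D^b(T')$ has level $\leq 2N+2r-1$ over $k$.
\end{lemma}

\begin{proof}
Let $e_i \in \C$ be the object $\calo_T$ of the $i$-th component, and
let $\Gamma$ be the sheaf of DG algebras on $T$ formed by the
endomorphisms of $\bigoplus e_i$. Then $\C$ is the category of perfect
$\Gamma$-modules. The algebra $\Gamma$ is triangular, with $r$ copies of
$\calo_T$ on the diagonal, and it is a perfect complex on $T$.

Represent this complex by a bounded complex $V^\bullet$ of vector
bundles. The generic kernels of the differentials define rational maps
to Grassmannian bundles, so they extend to subbundles $C^i \subset V^i$
on a projective modification of $T$. By \cite{dJ}, this modification has
a smooth projective alteration $T'$. On $T'$, the kernel of the $i$-th
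differential is a saturated subsheaf that agrees with $C^i$ generically,
hence equals $C^i$. So the $i$-th cohomology sheaf is the cokernel of
the injective map of vector bundles $V^{i-1}/C^{i-1} \to C^i$. Replacing
$T$ by $T'$, we may assume that the graded algebra $H =
\HH^\bullet(\Gamma)$ has Tor-dimension $\leq 1$ over $\calo_T$.

Put $\Gamma^e = \Gamma^o \boxtimes \Gamma$ and $H^e = H^o \boxtimes H =
\HH^\bullet(\Gamma^e)$, and let $\Delta:T \to T \times T$ be the
diagonal. We claim that locally, the graded $H^e$-module $\Delta_*H$ has
projective dimension at most
$$
d = N+2(r-1).
$$
Indeed, write $H = H_0 \oplus H_+$, where $H_0=\calo_T^{\,r}$ is the
diagonal part and $H_+$ is the strictly triangular part. Since $H_+$ is
nilpotent, minimal projective resolutions over the stalks of $H^e$ show
that it suffices to bound by $d$ the Tor-dimension over $T \times T$ of
$$
\Delta_*H \otimes_{H^e} (H_0 \boxtimes H_0) \cong
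\Delta_*(H_0 \otimes_H H_0).
$$
Here the grading of $H$ is treated as an extra grading. The derived bar
construction filters $H_0 \otimes_H H_0$ with quotients $H_+^{\otimes
p}[p]$, the tensor power being taken over $H_0$. Such a quotient has
Tor-dimension $\leq 2p$ over $T$, and it vanishes for $p \geq r$.
Finally, $\Delta_*$ raises Tor-dimension by at most $N$. This proves the
claim.

Now $\Ind(\C^o \otimes \C)$ is the derived category of quasicoherent
$\Gamma^e$-modules, and the identity functor is $K_0 =
\Delta_*\Gamma$. Fix an ample line bundle $\calo(1)$ on $T$. Given a
module $K_i$ with bounded coherent cohomology, Serre's theorems provide
a map $P_i \to K_i$ that is surjective on cohomology sheaves, where
$P_i$ is a finite sum of shifts of $\Gamma^e(-a,-a)$ for some $a \gg 0$.
Note that $P_i$ has level $\leq 1$. Let $K_{i+1}$ be the cone of this
map. Then $K_i \to K_{i+1}$ is zero on cohomology sheaves, and up to a
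shift, $\HH^\bullet(K_i)$ is an $i$-th syzygy of $\Delta_*H$. For $i
\geq d$, it is therefore projective over every affine open subset, so
that the map $K_i \to K_{i+1}$ vanishes on every affine open subset.

Next, if $K \to K'$ vanishes on an open subset $U$, and $K' \to K''$
vanishes on an open subset $V$, then the composition vanishes on $U \cup
V$. To see this, work on $U \cup V$. The first map factors through the
local cohomology $L$ of $K'$ along the complement of $U$. The map $L \to
K''$ factors through the local cohomology $L'$ of $K''$ along the
complement of $V$. But $L'$ is a direct image from $U$, while $L|_U=0$,
so $\Hom(L,L')=0$.

Cover $T$ by $N+1$ affine open subsets $U_j$. Then $T \times T$ is
covered by the $U_j \times U_j$ and the complement of the diagonal, and
on the latter the identity map of $K_0$ vanishes. We conclude that the
map $K_0 \to K_{d+N+1}$ is zero. So $K_0$ is a retract of the fiber of
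this map, which is an iterated extension of $P_0,\dots,P_{d+N}$. It
remains to note that $d+N+1 = 2N+2r-1$.
\end{proof}

\begin{prop}\label{diag}
For any closed subscheme $S \subset \PP^N$, $N \geq 1$, the structure
sheaf of the diagonal $\calo_\Delta \in \D^b(S) \otimes \D^b(S)$ has
level $\leq 6N-1$.
\end{prop}

\begin{proof}
For $S = \PP^N$, use Beilinson's resolution. Otherwise, cut out $S$ by
non-zero forms $h_i$ of the same even degree. Pass to an integral finite
cover of $\PP^N$ on which they have square roots $s_i$, blow up the
ideal generated by the $s_i$, and apply \cite{dJ}. This gives an
alteration $\pi:T \to \PP^N$, with $T$ smooth and projective, and an
effective divisor $D \subset T$ such that $\pi^{-1}(S) = 2D$.

Let $\A = \pi^*\calo_S$ be the derived pullback, a sheaf of DG algebras
on $T$. We have $\HH^0(\A) = \calo_{2D}$. The sheaf $\calo_S$ has a
locally free resolution of length $N$, and $\HH^{-N}(\A)$ is a torsion
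subsheaf of a vector bundle. Hence $\HH^{-i}(\A) = 0$ unless $0 \leq i <
N$. Each cohomology sheaf is an $\calo_{2D}$-module, thus an extension
of two $\calo_D$-modules. So, as a module over $\A \otimes_T \A^o$, the
algebra $\A$ is an iterated extension of $2N$ shifts of coherent
$\calo_D$-modules $\F$, with $\A$ acting on both sides through
$\calo_D$.

We claim that each such bimodule $\F$ is a retract of $\F \otimes_T
\calo_D$. Let $s$ be the equation of $D$. Replace $\calo_{2D}$ and
$\calo_D$ by the Koszul algebras of $s^2$ and $s$. The map $\calo_{2D}
\to \calo_D$ is then given in degree $-1$ by $s:\calo_T(-2D) \to
\calo_T(-D)$, and this vanishes on $D$. Hence the map of DG algebras
$$
\calo_D \otimes_T \calo_{2D} \to \calo_D \otimes_T \calo_D =
\calo_D \oplus \calo_D(-D)[1],
$$
both with zero differential, factors through the degree-$0$ part
$\calo_D$. So the displayed decomposition holds in the category of
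$\calo_D$-$\calo_{2D}$-bimodules over $T$. Applying $\F
\otimes_{\calo_D} -$ and restricting to $\A$ proves the claim.

Let $\E_l$ and $\E_r$ be the categories of left and right $\A$-modules
with bounded coherent cohomology. The natural functor from $\E_l
\otimes_T \E_r$ to bimodules is fully faithful. Indeed, we have to check
that the map
$$
\sHom_\A(P,P') \otimes_T \sHom_{\A^o}(Q,Q') \to
\sHom_{\A \otimes_T \A^o}(P \otimes_T Q,P' \otimes_T Q')
$$
is an isomorphism. This is clear for perfect $P$ and $Q$. In general,
$P$ and $Q$ locally receive maps from perfect modules whose cones lie in
arbitrarily negative degrees. Since $T$ is smooth, such a replacement
changes both sides only in arbitrarily positive degrees.

We conclude that $\A$ lies in $\E_l \otimes_T \E_r$ and has level $\leq
2N$ over $T$. Tensor product over $\A$ pairs the category $\D^{pf}(\A)$
of perfect right modules with $\E_l$, with values in $\D^b(T)$. Under
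this pairing, the bimodule $\A$ gives the embedding $\D^{pf}(\A) \to
\E_r$. By Lemma~\ref{cone}, this embedding is a retract of a composition
of $T$-linear functors $\D^{pf}(\A) \to \C \to \E_r$, where $\C$ is
saturated over $T$ and glued from $r=2N$ copies of $\D^b(T)$.

Take the alteration $g:T' \to T$ of Lemma~\ref{add}, put $\C' = \C
\otimes_T \D^b(T')$, and consider the composition
\begin{equation}\label{comp}
\D^{pf}(S) \xrightarrow{\pi^*} \D^{pf}(\A) \to \C \xrightarrow{g^*} \C'
\xrightarrow{g_*} \C \to \E_r \xrightarrow{\pi_*} \D^b(S).
\end{equation}
By the projection formula, it has the functor $- \otimes_{\PP^N} (\pi
g)_*\calo_{T'}$ as a retract. Moreover, the map $\calo_{\PP^N} \to (\pi
g)_*\calo_{T'}$ splits in the derived category. In characteristic $0$,
a splitting is given by the normalized trace. In positive
characteristic, Bhatt proves that such a splitting exists for every
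proper surjective map onto a splinter, and that projective toric
varieties are splinters \cite{Bh}.

Thus the embedding $\D^{pf}(S) \to \D^b(S)$, whose kernel is
$\calo_\Delta$, is a retract of \eqref{comp}. The identity functor of
$\C'$ has level $\leq 6N-1$. So \eqref{comp} is a retract of an iterated
extension of $6N-1$ functors that pass through $\D^b(k)$. By
\eqref{dual}, these have decomposable kernels.
\end{proof}

\begin{lemma}\label{all}
Let $S$ be a projective scheme such that $\calo_\Delta$ has level $\leq
m$. Then there are $P_1,\dots,P_m \in \D^b(S)$ such that for any
category $\M$, every object $K \in \D^b(S) \otimes \M$ is a retract of
an iterated extension of objects $P_1 \otimes M_1,\dots,P_m \otimes M_m$
with $M_i \in \M$. In particular, $K$ has level $\leq m$.
\end{lemma}

\begin{proof}
Let $\mathbb{D}$ be Grothendieck duality on $S$. As in \cite{L}, send a
kernel $C$ to the $\D^b(S)$-bimodule $(A,B) \mapsto \RHom(C,\mathbb{D}A
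\boxtimes B)$. This takes $\calo_\Delta$ to $\RHom(A,B)$, and $P
\boxtimes Q$ to $\RHom(A,\mathbb{D}P) \otimes \RHom(Q,B)$. Hence the
identity functor of $\Ind\D^b(S)$ is a retract of an iterated extension
of $m$ functors of the form $P_i \otimes \RHom(Q_i,-)$. Tensoring with
$\M$, we get the claim with $M_i \in \Ind\M$.

Let $L$ be the resulting iterated extension. It suffices to show that
any map from a compact object $K$ to $L$ factors through an extension of
the same kind with all the $M_i$ in $\M$. We use induction on $m$, as in
\cite[Section 2.2]{BV}. There is a triangle $L' \to L \to P_m \otimes
M_m$, and the map $K \to P_m \otimes M_m$ factors through some $C = P_m
\otimes M_m'$ with $M_m' \in \M$. The fiber $K'$ of the map $K \to C$ is
compact and maps to $L'$. By induction, this map factors through an
extension $C'$ of the required kind, of length $m-1$. Then $K \to L$
factors through the pushout of $K \leftarrow K' \to C'$, which is an
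extension of $C$ by $C'$.
\end{proof}

\subsection{Removing the direct summands.}

From now on we are in the setting of Theorem~\ref{main}. By Serre's
theorems, we can fix $n \geq 1$ such that
\begin{equation}\label{serre}
\I^n \cong f_*(\I^n\calo_Y).
\end{equation}
Put $S = Z_n$, $\E = \D^b(S)$, $\B = \D^b(W)$ and $m = 6N-1$. Let $w:\B
\to \E$ be the direct image functor. We first need an auxiliary
resolution of $S$, of any length.

\begin{lemma}\label{quot}
There are a saturated category $\Q$, glued from derived categories of
smooth proper schemes, and a quotient functor $q:\Q \to \E$, such that
$w$ lifts to a functor $\B \to \Q$.
\end{lemma}

\begin{proof}
Assume first that $W = S_{red}$ is smooth. Let $\Q$ be the bounded
derived category of coherent modules over the Auslander algebra
$\Lambda$ of $S$, taken with respect to the nilradical. The algebra
$\Lambda$ has an idempotent $e$ with $e\Lambda e = \calo_S$. By
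\cite[Section 5]{KL} and \cite[Section 8.1]{E}, the category $\Q$ is
saturated and glued from copies of $\D^b(W)$, and $q(M) = Me$ is a
quotient functor. These arguments need the smoothness of $W$ but no
assumption on the characteristic. Restriction along the map $\Lambda
\to \Lambda/\Lambda(1-e)\Lambda = \calo_W$ lifts $w$.

Now assume that $k$ has characteristic $0$. By \cite[Theorem 1.8]{E},
there is a quotient functor $\D^b(V) \to \E$ with $V$ smooth and
proper. To make $w$ lift, we apply the following construction twice.

Suppose given a quotient functor $\Q \to \E$, a map $\alpha:a \to b$ of
functors $\B \to \E$, and a lift $\widetilde{b}:\B \to \Q$ of $b$. A
functor out of $\E \times_b \B$ is the same thing as a functor $\phi$
out of $\E$, a functor $\gamma$ out of $\B$, and a map $\phi b \to
\gamma$. The universal $\gamma$ is $x \mapsto (0,x,0)[1]$. Let
$\E_\alpha$ be the quotient of $\E \times_b \B$ by the cones of the
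compositions $a(x) \to b(x) \to \gamma(x)$, $x \in \B$. Then a functor
out of $\E_\alpha$ is a functor $\phi$ out of $\E$ together with a
retraction of $\phi(\alpha)$. The composition
$$
\Q \times_{\widetilde{b}} \B \to \E \times_b \B \to \E_\alpha
$$
is a quotient functor, and $\gamma$ lifts the functor $a:\B \to
\E_\alpha$ to its source.

First take $a=w$ and $b = w \oplus w[1]$, with the obvious $\alpha$. The
functor $b$ lifts because $\Fun(\B,-) = \B^o \otimes -$ preserves
quotient functors. The resulting category $\E'$ is obtained from $\E$
by freely adjoining a map $\xi:w[1] \to w$. Now $w$ lifts, hence so does
$\Cone(\xi)$, and we can apply the construction to $\E'$ and the map $w
\to \Cone(\xi)$. A retraction of this map is a null-homotopy of
$\xi$. The space of maps equipped with a null-homotopy is contractible,
so the resulting category $\E''$ is equivalent to $\E$. It is a quotient
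of a saturated category glued from $\D^b(V)$ and two copies of $\B$, and
$w$ lifts to this category.
\end{proof}

\begin{lemma}\label{fact}
Let $\M$ be glued from bounded derived categories of schemes, and let
$K \in \E \otimes \M$.
\begin{enumerate}
\item[(i)] The object $K$ lifts to $\Q \otimes \M$.
\item[(ii)] The object $K$ factors through a saturated category glued
from $\B$ and $2m$ copies of $\D^b(k)$. It also factors through one
glued from $2m+1$ copies of $\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $K$ is an iterated extension of objects in the image
of $w \otimes \Id$. We may assume that $\M = \D^b(V)$, so that $K \in
\D^b(S \times V)$, and use Noetherian induction on the support. Any
coherent sheaf is an iterated extension of ideal sheaves on integral
closed subschemes $C$, so it suffices to treat $K=\calo_C$. Since $W$ is
an envelope, some integral closed subscheme $C' \subset W \times V$ maps
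birationally onto $C$. The cone of the map from $\calo_C$ to the direct
image of $\calo_{C'}$ has smaller support, and we are done.

The essential image of $q \otimes \Id$ is triangulated and contains the
image of $w \otimes \Id$. This gives (i).

For (ii), choose a tower $0 = K_l \to \dots \to K_1 \to K_0 = K$ whose
cones $B_i$ lie in the image of $w \otimes \Id$. The direct sum of all
the triangles $K_{i+1} \to K_i \to B_i$ is a triangle
\begin{equation}\label{tria}
U \to K \oplus U \to B, \qquad U = \bigoplus_{i \geq 1}K_i,\quad
B = \bigoplus_i B_i.
\end{equation}
The object $B$ lies in the image of $w \otimes \Id$, so it factors
through $\B^o \cong \B$. By Proposition~\ref{diag} and Lemma~\ref{all},
$U$ has level $\leq m$. We may add any object to $U$, extending the
first map in \eqref{tria} by the identity. So by Lemma~\ref{cone}, we
may assume that $U$ factors through a category glued from $m$ copies of
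$\D^b(k)$. Now $K \oplus U$ is the cone of a map $B[-1] \to U$, and $K$
is the cone of the split embedding $U \to K \oplus U$. Two more
applications of Lemma~\ref{cone} give the first claim.

A decomposable object $P \otimes M$ is a retract of $P \otimes
R\Gamma(W,\calo_W) \otimes M$, which factors through $\B$. So we may
instead assume that $U$ factors through a category glued from $m$ copies
of $\B$. This gives the second claim.
\end{proof}

\subsection{Doubling.}

The last ingredient is purely categorical.

\begin{lemma}\label{double}
Let $F:\R \to \C$ and $G:\C \to \R$ be functors between saturated
categories, and let $\Pp \subset \R$ be a full subcategory. Suppose that
there are maps
$$
\Id \xrightarrow{\ u\ } L \xleftarrow{\ v\ } GF
$$
of endofunctors of $\R$ that are isomorphisms on $\Pp$. Then there are a
functor $\Psi:\C \to \C$ and a fully faithful functor $\sigma:\Pp \to \C
\times_\Psi \C$ whose two components are both equal to $F|_\Pp$.
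\end{lemma}

\begin{proof}
Let $G^!$ be the right adjoint of $G$, and let $\Psi$ be the homotopy
fiber product of the diagram
\begin{equation}\label{psi}
\Id \longrightarrow G^!LG \longleftarrow FG,
\end{equation}
whose maps are adjoint to $uG$ and $vG$. On $\Pp$ we have the
isomorphism $\eta = v^{-1}u:\Id \to GF$. By naturality,
\begin{equation}\label{nat}
u_{GFx} = L(\eta_x) \circ v_x = v_{GFx} \circ GF(\eta_x)
\end{equation}
as maps of functors of $x \in \Pp$. Hence there is a map $\delta:F \to
\Psi F$ of functors on $\Pp$ whose projections to $F$ and $FGF$ are
$\id$ and $F\eta$. Put $\sigma(x) = (Fx,Fx,\delta_x)$.

For $x,x' \in \Pp$, consider the graded vector spaces $A =
\Hom^\bullet(x,x')$ and $R = \Hom^\bullet(Fx,Fx')$. The map
$\varepsilon:R \to A$, $\varepsilon(r) = \eta^{-1} \circ G(r) \circ
\eta$, is a retraction of $F:A \to R$. Evaluate \eqref{psi} at $Fx'$ and
apply $\Hom^\bullet(Fx,-)$. By \eqref{nat}, the isomorphisms $u$, $\eta$
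and $F\eta$ identify the result with the diagram $R \to A \leftarrow R$
in which both maps are $\varepsilon$. Since $\varepsilon$ is surjective,
$$
\Hom^\bullet(Fx,\Psi Fx') \cong R \times_A R.
$$
The projections $\Psi \to \Id$ and $\Psi \to FG$ are natural, so the map
\eqref{hom} for $\sigma x$ and $\sigma x'$ is given on cohomology by
$$
R \oplus R \to R \times_A R, \qquad (r,r') \mapsto
\delta \circ r - \Psi(r') \circ \delta = (r-r',\ r-F\varepsilon(r')).
$$
This map is surjective, since $(a,b)$ is the image of $(b,b-a)$. Its
kernel consists of the pairs $(Fa,Fa)$, $a \in A$. Therefore $\sigma$
identifies $A$ with $\Hom^\bullet(\sigma x,\sigma x')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\Pp = \D^{pf}(S)$ and $\R = \Q^o = \Fun(\Q,\D^b(k))$. The functor
$q$ is an object of $\E \otimes \R$, and as such, it is the kernel of
the functor
$$
\Pp \to \R, \qquad x \mapsto \RHom(x^\vee,q(-)).
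$$
This functor is fully faithful, by the Yoneda Lemma and because $q$ is a
quotient functor. We use it to treat $\Pp$ as a subcategory in $\R$. For
any $\M$, we have $\Fun(\R,\M) = \Q \otimes \M$, and $q \otimes \Id$
sends a functor to the kernel of its restriction to $\Pp$. In
particular, it sends the identity functor of $\R$ to $q \in \E \otimes
\R$.

By Lemma~\ref{fact}~(ii), we have $q \cong (\Id \otimes G)(P)$ for some
$P \in \E \otimes \C$ and $G:\C \to \R$, where $\C$ is saturated and of
either of the two kinds described there. By Lemma~\ref{fact}~(i), $P$
lifts to an object of $\Q \otimes \C$, that is, to a functor $F:\R \to
\C$. The objects $\Id$ and $GF$ of $\Q \otimes \R$ become isomorphic
under the quotient functor $q \otimes \Id$. Represent the isomorphism by
a roof $\Id \to L \leftarrow GF$ whose arrows become invertible. Then
Lemma~\ref{double} gives a fully faithful functor
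$$
\sigma:\Pp \to \T = \C \times_\Psi \C.
$$
The category $\T$ is saturated. It is glued either from two copies of
$\B$ and $4m = 24N-4$ copies of $\D^b(k)$, or from $4m+2 = 24N-2$ copies
of $\B$. Moreover, composing the first projection $\T \to \C$ with $G$,
we get a functor $\tau:\T \to \R$ such that $\tau\sigma$ is the
embedding $\Pp \subset \R$.

Let $j:Y_S \to Y$ be the scheme-theoretic preimage of $S$, with the
projection $h:Y_S \to S$. The functor $j_*h^*:\Pp \to \D^b(Y)$ has
kernel $\calo_{Y_S} \in \D^b(S \times Y)$. By Lemma~\ref{fact}~(i), it
extends to a functor $\R \to \D^b(Y)$. Let $\Theta$ be the composition
of this extension with $\tau$. Then $\Theta\sigma \cong j_*h^*$, and for
$A \in \D^{pf}(X)$ we can put
$$
\rho(A) = \bigl(f^*A,\ \sigma(A|_S),\ f^*A \to j_*j^*f^*A \cong
\Theta\sigma(A|_S)\bigr).
$$
By \eqref{hom}, the full faithfulness of $\sigma$ and the projection
formula, we have $\RHom(\rho A,\rho A') \cong \RHom(A,A' \otimes C)$,
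where $C$ is the fiber of the map
$$
f_*\calo_Y \oplus \calo_S \to f_*j_*\calo_{Y_S}.
$$
The action of $\rho$ on morphisms is induced by the natural map $\calo_X
\to C$. This map is an isomorphism by \eqref{serre}, so $\rho$ is fully
faithful.
\end{proof}

\subsection{Lower bounds.}

\begin{proof}[Proof of Proposition~\ref{sharp}]
(i) Suppose that $\rho:\D^{pf}(X) \to \T = \langle
\D^b(Z),E_1,\dots,E_l \rangle$ is fully faithful. Let $\Phi:\D^b(Z) \to
\T$ be its composition with the pullback along the projection $X \to
Z$. Denoting right adjoints by $(-)^!$, we have $\Phi^!\Phi \cong \Id
\oplus \Id$.

Let $i:\D^b(Z) \to \T$ be the embedding of the first component, with
left adjoint $i^*$, and put $\Psi = i^*\Phi$, so that $\Psi^! =
\Phi^!i$. The fiber of the map $\Id \to ii^*$ is an iterated extension
of functors that pass through $\D^b(k)$. Hence the classes of the
kernels of $\Phi^!\Phi$ and $\Psi^!\Psi$ in $K_0(Z \times Z)$ differ by
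a sum of external products. These act by zero on $H^1(Z,\mathbb{Q})$, so
$\Psi^!\Psi$ acts on this space by $2$.

On the other hand, the N\'eron--Severi group of $Z \times Z$ is freely
generated by the diagonal and the two fibers. If $K$ is the kernel of
$\Psi$, then $\Psi$ acts on $H^1(Z,\mathbb{Q})$ by the coefficient $a
\in \mathbb{Z}$ of the diagonal in $c_1(K)$. The kernel of $\Psi^!$ is
the transpose of $K^\vee[1]$, and it has the same coefficient. So
$a^2=2$, a contradiction.

(ii) Put $e = 2^{N-1}$, and let $R \subset k[t]$ be the subring
generated by
$$
x_0 = t^e, \qquad x_i = t^{e+2^{i-1}}, \quad 1 \leq i \leq N-1.
$$
These elements satisfy the $N-1$ equations $x_i^2 = x_0x_{i+1}$, $1 \leq
i \leq N-1$, where $x_N$ stands for $x_0^2$. The graded ring defined by
these equations is generated by $e$ elements as a $k[x_0]$-module, and
it maps onto $R$, which has rank $e$. So it equals $R$. Thus $R$ is a
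complete intersection of embedding dimension $N$ at the origin $Z$. Let
$X$ be the projective curve obtained by adding to $\Spec R$ a smooth
point at infinity. Since $x_0$ generates $\I k[t]$ and $t = x_1/x_0$, we
have $Y = \PP^1$.

A category $\T$ as in the statement has a full exceptional collection of
length $n+2$. By \eqref{dual}, restriction along the embedding
$\D^{pf}(X) \to \T$ defines a functor $\T \to \D^b(X)$, and the
composition of the two has kernel $\calo_\Delta$. So $\calo_\Delta$ has
level $\leq n+2$. By Lemma~\ref{all} with $\M = \D^b(k)$, the Rouquier
dimension of $\D^b(X)$ is at most $n+1$. The same bound then holds for
its quotient, the bounded derived category of the local ring
$\calo_{X,Z}$. But for a complete intersection local ring of codimension
$c$, this dimension is at least $c-1$ \cite[Theorem 1.1 and Section
5]{BIKO}. Here $c = N-1$, so $n \geq N-3$.
\end{proof}

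Thus for smooth centers, the least number of copies of $\D^b(Z)$ that
works for all $X$ satisfying \eqref{N}, with a saturated category $\T$,
lies between $N-3$ and $24N-2$. We have not determined the exact
constant, and we do not expect $24$ to be optimal.

\end{document}
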